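\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{{\bf c}}
\newcommand{\cP}{{\mathcal P}}

\title{On the interpolation of entropy numbers\\ by the real method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how entropy numbers behave under real interpolation when both the domain and the target vary.
The natural inequality $e_{k_0+k_1-1}(T_\theta)\le C\,e_{k_0}(T_0)^{1-\theta}e_{k_1}(T_1)^{\theta}$
was disproved by Edmunds and Netrusov. We show that it holds for all Banach couples if $T_\theta$ acts from
$(X_0,X_1)_{\theta,1}$ to $(Y_0,Y_1)_{\theta,\infty}$. If the second index is the same on both sides, we find the exact size
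of its failure: one has to pay a factor $k$ in the estimate, or to pass from the index $k$ to an index exponential in $k$,
and we give the optimal trade-off between the two. Inside a real interpolation scale, and in particular for operators
between Lorentz spaces, the inequality holds without any loss once the second indices are interpolated as well.
All results extend to quasi-Banach spaces.
\end{abstract}

\section{Introduction and main results}

The study of compactness under interpolation goes back to Krasnosel'skii \cite{Kr}, who treated Lebesgue spaces in 1960.
For the real method of Lions and Peetre \cite{LP}, a long development (cf. \cite{CP}) ended with the theorem of
Cwikel \cite{Cw} and of Cobos, K\"uhn and Schonbek \cite{CKS}: an operator which is compact at one endpoint is compact
on all the intermediate spaces. In approximation theory and in spectral theory one needs to know \emph{how} compact it is,
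and this is usually measured by entropy numbers.

If $T:X\to Y$ is a bounded linear operator between quasi-normed spaces, then $e_k(T)$ is the infimum of all $\varepsilon>0$
for which the image of the unit ball $B_X$ can be covered by $2^{k-1}$ balls in $Y$ of radius $\varepsilon$.
For couples $\bar X=(X_0,X_1)$ and $\bar Y=(Y_0,Y_1)$, we denote by $\bar X_{\theta,q}$ and $\bar Y_{\theta,q}$ the real interpolation spaces, cf. \cite{BL}.
If $T$ maps $X_j$ boundedly into $Y_j$ for $j=0,1$, we write $T_j$ for these two restrictions. It was long expected that
\begin{equation}\label{eq:conj}
e_{k_0+k_1-1}(T:\bar X_{\theta,q}\to \bar Y_{\theta,q})\le C\,e_{k_0}(T_0)^{1-\theta}e_{k_1}(T_1)^{\theta}.
\end{equation}
This is a classical fact if $X_0=X_1$ or $Y_0=Y_1$, cf. \cite{Tr}, \cite[Section 12.1]{Pi} and \cite[Theorem 1.3.2]{ET}.
In this one-sided form it is a standard tool. Dole\v{z}alov\'a and Vyb\'iral \cite{DV} used it to estimate the volume of the unit balls of
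the Lorentz spaces $\ell^n_{p,q}$, and it enters the description of the entropy numbers of embeddings between these spaces in \cite{DV,PSV}.

Edmunds and Netrusov \cite{EN} proved that \eqref{eq:conj} is false in general. Their example is a diagonal operator between Lorentz sequence spaces
with a logarithmically decaying diagonal. On the positive side, the limit of \eqref{eq:conj} for $k_0,k_1\to\infty$, which is an inequality for the measure of
non-compactness, was proved by Cobos, Fern\'andez-Mart\'inez and Mart\'inez \cite{CFM}. Two-sided estimates of entropy numbers were studied under
additional assumptions on the couples in \cite{MS,Sz}, and we refer to \cite{Ma} for recent work on the essential norm.
To our knowledge, no replacement of \eqref{eq:conj} valid for all couples has been found. The purpose of this paper is to give one, in its optimal form.
We describe the results for Banach couples; the theorems below also cover quasi-Banach couples.

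Our first result (cf. Theorem \ref{thm:scale}) says that the expected inequality is always true in the restricted weak type form
\begin{equation}\label{eq:intro1}
e_{k_0+k_1-1}(T:\bar X_{\theta,1}\to \bar Y_{\theta,\infty})\le C\,e_{k_0}(T_0)^{1-\theta}e_{k_1}(T_1)^{\theta}.
\end{equation}
No assumption on the couples is needed, and $C$ depends only on $\theta$.

The same theorem shows that entropy numbers are logarithmically convex inside every real interpolation scale, provided that the second indices are interpolated too.
For Lorentz spaces (cf. Corollary \ref{cor:lorentz}) this means that
\begin{equation}\label{eq:intro2}
e_{k_0+k_1-1}(T:L_{p,q}\to L_{s,r})\le C\,e_{k_0}(T:L_{p_0,q_0}\to L_{s_0,r_0})^{1-\theta}\,e_{k_1}(T:L_{p_1,q_1}\to L_{s_1,r_1})^{\theta}
\end{equation}
for every linear operator $T$, if the reciprocals of all four indices $p,q,s,r$ are the convex combinations of their endpoint values.
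The failure of \eqref{eq:conj} for these spaces is therefore caused by the choice of the second indices.

We then return to the operator on the left-hand side of \eqref{eq:conj}. In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:intro3}
e_{CN}(T:\bar X_{\theta,q}\to \bar Y_{\theta,q})\le C\Bigl(1+\frac{k}{\log(2N/k)}\Bigr)e_{k}(T_0)^{1-\theta}e_{k}(T_1)^{\theta},\qquad 1\le k\le N,
\end{equation}
for all $1\le q\le\infty$. For $N=k$ the loss is a factor $k$. For $N=2^k$ there is no loss, and letting $k\to\infty$ we recover the theorems of \cite{CFM,CKS,Cw}.
If $e_k(T_j)\le k^{-\kappa_j}$, it follows (cf. Corollary \ref{cor:rates}) that
$$
e_k(T:\bar X_{\theta,q}\to \bar Y_{\theta,q})\lesssim
\begin{cases}
k^{-(1-\theta)(\kappa_0-1)_+-\theta(\kappa_1-1)_+},&\max(\kappa_0,\kappa_1)>1,\\
(\log 2k)^{-(1-\theta)\kappa_0-\theta\kappa_1},&\max(\kappa_0,\kappa_1)\le 1.
\end{cases}
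$$
Finally, Theorem \ref{thm:opt} shows that the second indices in \eqref{eq:intro1}, the factor in \eqref{eq:intro3} for every $k$ and $N$,
and both exponents above are best possible.

All the upper bounds rest on Theorem \ref{thm:seq}, which deals with vector-valued sequence spaces. Its proof uses superposition coding
with successive decoding, an idea from information theory \cite{Co}. We take many points from a separated set at once,
and mix them linearly into vectors which belong to the unit balls of the endpoint spaces. The points can then be recovered one by one from
approximations of the images of these vectors. The scheme is modeled on the fact from discrete convex analysis that submodularity and translation invariance imply
midpoint convexity \cite{Mu}. In one step we use the sorting argument of \cite{CQT} from integer programming.
The passage from couples to sequence spaces follows \cite{CP,Cw}.

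\medskip\noindent\emph{Notation.} We fix $0<\rho\le1$. A quasi-norm is a $\rho$-norm if $\|x+y\|^\rho\le\|x\|^\rho+\|y\|^\rho$.
Every quasi-norm is equivalent to a $\rho$-norm for some $\rho$, and norms correspond to $\rho=1$. Scalars are real or complex, and logarithms are to the base~2.
The constants $C$, and those in $\lesssim$ and $\approx$, depend only on $\rho$ and on the interpolation parameters and exponents, unless we say otherwise.
We denote by $H(T,\varepsilon)$ the logarithm of the least number of balls of radius $\varepsilon$ covering $T(B_X)$,
and by $P(T,\varepsilon)$ the logarithm of the largest number of points of $T(B_X)$ with mutual distances greater than $\varepsilon$. Then
$$
H(T,\varepsilon)\le P(T,\varepsilon)\qquad\text{and}\qquad P(T,C\varepsilon)\le H(T,\varepsilon).
$$

\section{Vector-valued sequence spaces}

In this section we prove the basic inequality. We first construct the coefficients which will be used to mix and to separate the points.

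\subsection{A triangular system}

We call the pairs $\gamma=(j,c)\in\{0,1\}\times\N$ \emph{channels}. For $\bc=(c_0,c_1)\in\N_0^2$ we put $|\bc|=c_0+c_1$.

\begin{lem}\label{lem:code}
For every $\bc\in\N_0^2$ there are complex functions $\psi_\bc$ and $\varphi_\bc$ on the set of channels with the following properties.
\begin{enumerate}
\item[(i)] $\psi_\bc(j,c)=0$ for $c\le c_j$, and $|\psi_\bc(j,c)|\le 11^{c-c_j}$ for $c>c_j$.
\item[(ii)] $\varphi_\bc(j,c)=0$ for $c>c_j+1$, and $|\varphi_\bc(j,c)|\le 11^{c_j+1-c}$ for $c\le c_j+1$.
\item[(iii)] The sum $\sum_\gamma\varphi_\bc(\gamma)\psi_{\bc'}(\gamma)$ equals $1$ if $|\bc'|=|\bc|$, and $0$ if $|\bc'|<|\bc|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\omega=\exp(2\pi i\sqrt2)$ and $\pi_h=\prod_{t=1}^h|1-\omega^t|$, with $\pi_0=1$.
The distance of $t\sqrt2$ from $\Z$ is at least $1/(4t)$. Hence the points $0,\sqrt2,\dots,h\sqrt2$ are $1/(4h)$-separated in $\R/\Z$,
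and the $t$-th smallest of the $h$ non-zero distances from $0$ is at least $t/(8h)$.
Since $|1-\exp(2\pi ix)|\ge4|x|$ for $|x|\le1/2$, we get $\pi_h\ge h!/(2h)^h\ge(2e)^{-h}$. Together with $\pi_{l+h}\le2^h\pi_l$, this gives
\begin{equation}\label{eq:binom}
\frac{\pi_{l+h}}{\pi_l\,\pi_h}\le(4e)^h\le11^h,\qquad l,h\in\N_0.
\end{equation}
We identify the channel $(0,c)$ with the integer $c$, and the channel $(1,c)$ with the integer $1-c$. Let $l=|\bc|$.
The set $G=\{1-c_1,\dots,c_0\}$ has $l$ elements, and we put $G'=G\cup\{c_0+1\}$. We define
$$
\psi_\bc(\gamma)=\frac1{\pi_l}\prod_{g\in G}(\omega^\gamma-\omega^g),\quad\gamma\in\Z,\qquad\qquad
\varphi_\bc(\gamma)=\pi_l\prod_{g\in G'\setminus\{\gamma\}}(\omega^\gamma-\omega^g)^{-1},\quad\gamma\in G',
$$
and $\varphi_\bc=0$ outside $G'$.
If $\gamma=c_0+1+h$ or $\gamma=-c_1-h$ with $h\ge0$, then $|\psi_\bc(\gamma)|=\pi_{l+h}/(\pi_l\pi_h)$.
If $\gamma\in G'$ has distance $h$ from one of the ends of $G'$, then $|\varphi_\bc(\gamma)|=\pi_l/(\pi_{l-h}\pi_h)$.
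So (i) and (ii) follow from \eqref{eq:binom}. By Lagrange's interpolation formula, $\sum_\gamma\varphi_\bc(\gamma)p(\omega^\gamma)$ is $\pi_l$ times the coefficient
of $z^l$ in $p$, for every polynomial $p(z)$ of degree at most $l$. This gives (iii).
\end{proof}

The point of the lemma is that (iii) depends only on $|\bc|$ and $|\bc'|$, and that the bounds in (i) and (ii) do not deteriorate when these numbers grow.

\subsection{Logarithmic convexity}

Let $(E_m)$ and $(F_n)$ be two countable families of $\rho$-normed spaces. If $v=(v_n)$ is a positive weight and $0<r\le\infty$, then $\ell_r(v)$ is the space of
all sequences $y=(y_n)$, $y_n\in F_n$, with finite quasi-norm $\|(v_n\|y_n\|)_n\|_r$. We write $\ell^0_q(u)$ for the corresponding space of
\emph{finitely supported} sequences $x=(x_m)$, $x_m\in E_m$. A weight which is identically one is omitted.

\begin{thm}\label{thm:seq}
Let $0<\theta<1$ and $0<q_0,q_1,r_0,r_1\le\infty$, where $q_0$ and $q_1$ are both finite or both infinite. Put
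\begin{equation}\label{eq:qr}
\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}.
\end{equation}
Let $u_0,u_1,v_0,v_1$ be arbitrary weights, $u=u_0^{1-\theta}u_1^\theta$ and $v=v_0^{1-\theta}v_1^\theta$.
Let $S$ be a linear map which defines bounded operators $S_j:\ell^0_{q_j}(u_j)\to\ell_{r_j}(v_j)$, $j=0,1$, and let $S_\theta$ denote $S:\ell^0_q(u)\to\ell_r(v)$.
For every $\eta>0$ there is a constant $C$, depending only on $\eta,\rho,\theta$ and the exponents, such that
\begin{equation}\label{eq:seq}
P(S_\theta,C\varepsilon_0^{1-\theta}\varepsilon_1^\theta)\le(1+\eta)\bigl[(1-\theta)H(S_0,\varepsilon_0)+\theta H(S_1,\varepsilon_1)\bigr]+\eta
\end{equation}
for all $\varepsilon_0,\varepsilon_1>0$.
\end{thm}

\begin{proof}
\emph{Step 1. (preparation):} We may assume that the scalars are complex. Indeed, in the real case we complexify each $E_m$ and $F_n$ with the $\rho$-norm
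$\sup_t\|x\cos t+x'\sin t\|$ of $x+ix'$. Up to constant factors in the radii, this at most doubles $H$ and at least doubles $P$.
Dividing $v_j$ by $\varepsilon_j$, we may assume $\varepsilon_0=\varepsilon_1=1$. Rescaling the spaces $E_m$ and $F_n$, we may also assume $u=v=1$.
We write $H_j=H(S_j,1)$ and suppose that both numbers are finite.

Put $\theta_0=1-\theta$, $\theta_1=\theta$ and $\Lambda=22$. For $l\in\N$ and $d\in\Z$, let
$$
\bc(l,d)=(\lfloor\theta_0l\rfloor+d,\lceil\theta_1l\rceil-d),\qquad t_0(d)=\Lambda^{-d/\theta_0},\qquad t_1(d)=\Lambda^{d/\theta_1}.
$$
We call $l$ the \emph{level} and $d$ the \emph{offset}. The coordinates $c_j(l,d)$ of $\bc(l,d)$ sum up to $l$, and
\begin{equation}\label{eq:ampl}
\Lambda^{l-c_j(l,d)/\theta_j}\approx t_j(d),\qquad 11\Lambda^{-1/\theta_j}\le\tfrac12.
\end{equation}
We will use repeatedly that
\begin{equation}\label{eq:mult}
\text{for fixed $j$ and $d$, the map $l\mapsto c_j(l,d)$ takes each value at most $C$ times.}
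\end{equation}
Whenever $\tau_0^{\theta_0}\tau_1^{\theta_1}=1$, there is an offset $d$ with $t_j(d)\approx\tau_j$ for both $j$.
By \eqref{eq:qr}, we can therefore fix offsets $d=d(m,\lambda)$ and $d'=d'(n,\mu)$, for $\lambda,\mu>0$, such that
\begin{equation}\label{eq:offsets}
t_j(d)\,u_{j,m}\approx\lambda^{q/q_j-1},\qquad t_j(d')\,v_{j,n}\approx\mu^{r/r_j-1},\qquad j=0,1.
\end{equation}
If $q=\infty$, we read $q/q_j=1$ and choose $d$ independent of $\lambda$. If $r_j=\infty$, we read $r/r_j=0$. If $r=\infty$, only $\mu=1$ will be used.

Fix a small $\xi>0$. Let $\cP$ be a finite subset of the unit ball of $\ell_q^0$ with
$$
\|Sx-Sx'\|_r>\delta\qquad\text{for all distinct }x,x'\in\cP.
$$
The number $\delta$ will be chosen in Step 4, independently of $\cP$. Our aim is to bound $|\cP|$.
We consider tuples $(x^l)_{D<l\le D+M}$ of elements of $\cP$, where $M$ will tend to infinity.
Only finitely many offsets occur below; they depend on $\cP$, but not on $M$. We take $D$ so large that $\bc(l,d)\in\N_0^2$ for these offsets and all $l>D$.
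Then only channels $(j,c)$ with $c\le\theta_jM+D'$ are needed, where $D'$ does not depend on $M$. For large $M$ there are at most $2M$ of them.
No constant below depends on $\cP$, $D$ or $M$.

\emph{Step 2. (encoding):} Given a tuple and a set $L$ of levels, we define for each channel $\gamma=(j,c)$ a finitely supported sequence $z_\gamma$ by
\begin{equation}\label{eq:z}
(z_\gamma)_m=\Lambda^{-c/\theta_j}\sum_{l\in L}\Lambda^l\,\psi_{\bc(l,d(m,\|x^l_m\|))}(\gamma)\,x^l_m.
\end{equation}
Here and below, terms with a vanishing entry are omitted. For $x\in\cP$ put
$$
h(l,m,x)=c-c_j(l,d(m,\|x_m\|)).
$$
By Lemma \ref{lem:code}(i), \eqref{eq:ampl} and \eqref{eq:offsets},
$$
\bigl(u_{j,m}\|(z_\gamma)_m\|\bigr)^\rho\lesssim\sum_{h\ge1}2^{-h\rho}\sum_{l\in L:\,h(l,m,x^l)=h}\|x^l_m\|^{\rho q/q_j}.
$$
If $q=\infty$, the inner sum has at most $C$ terms by \eqref{eq:mult}, and so $\|z_\gamma\|_{\ell_{q_j}(u_j)}\le C$.

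Let $q<\infty$. If $\|x_m^l\|$ is known up to a factor 2, then $d(m,\|x_m^l\|)$ is known up to an additive constant.
By \eqref{eq:mult}, the inner sum has at most $C$ terms with $\|x^l_m\|$ in any given dyadic interval.
Since $q/q_j>0$, it is bounded by a constant multiple of its largest term. Thus $u_{j,m}\|(z_\gamma)_m\|\lesssim\max_l2^{-h(l,m,x^l)/2}\|x_m^l\|^{q/q_j}$,
where the maximum is over $l\in L$ with $h(l,m,x^l)\ge1$. We obtain
\begin{equation}\label{eq:load}
\|z_\gamma\|_{\ell_{q_j}(u_j)}^{q_j}\lesssim\sum_{l\in L}w_\gamma(l,x^l),\qquad\text{where}\quad
w_\gamma(l,x)=\sum_{m:\,h(l,m,x)\ge1}2^{-q_jh(l,m,x)/2}\|x_m\|^q.
\end{equation}
For every fixed $x\in\cP$, we have
\begin{equation}\label{eq:rowcol}
\sum_\gamma w_\gamma(l,x)\le C_1\quad\text{for each }l,\qquad\qquad\sum_lw_\gamma(l,x)\le C_1\quad\text{for each }\gamma.
\end{equation}
Both estimates follow from $\|x\|_q\le1$ by summing a geometric series, the second one with the help of \eqref{eq:mult}.

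\emph{Step 3. (choice of $L$):} We claim that there is $R_1=R_1(\xi)$ with the following property. For at least half of all tuples, there is a set $L$, which misses
at most $\xi M$ levels, such that
\begin{equation}\label{eq:zbound}
\|z_\gamma\|_{\ell_{q_j}(u_j)}\le R_1\qquad\text{for all channels }\gamma=(j,c).
\end{equation}
If $q=\infty$, we take all levels. Otherwise, we choose the $x^l$ independently and uniformly in $\cP$ and put $W_{\gamma,l}=w_\gamma(l,x^l)$.
We \emph{reject} the level $l$ if there is a channel $\gamma$ with $W_{\gamma,l}>0$ and
$$
\sum_{l'\ne l:\ W_{\gamma,l'}\le W_{\gamma,l}}W_{\gamma,l'}>C_1+R.
$$
Given $x^l$, the left-hand side is a sum of independent random variables with values in $[0,W_{\gamma,l}]$.
By \eqref{eq:rowcol}, its mean is at most $C_1$, and hence its variance is at most $C_1W_{\gamma,l}$.
By Chebyshev's inequality, the conditional probability that $l$ is rejected is at most $\sum_\gamma C_1W_{\gamma,l}/R^2\le C_1^2/R^2$.
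We choose $R$ such that this equals $\xi/2$. With probability at least $1/2$, no more than $\xi M$ levels are then rejected.

Let $L$ be the set of the remaining levels. For a given $\gamma$, we apply the definition to an $l\in L$ with the largest $W_{\gamma,l}$, and obtain
$\sum_{l\in L}W_{\gamma,l}\le2C_1+R$. Now \eqref{eq:zbound} follows from \eqref{eq:load}.

\emph{Step 4. (decoding):} Consider a tuple and a set $L$ as in Step 3. For each channel $\gamma=(j,c)$ we choose $\nu_\gamma$,
from a fixed set of $2^{H_j}$ points, with $\|Sz_\gamma-\nu_\gamma\|_{\ell_{r_j}(v_j)}\le R_1$. We put
$$
f_{j,c,n}=\frac1{R_1}\max_{0\le h<c}2^{-h/2}\,v_{j,n}\bigl\|(Sz_{(j,c-h)}-\nu_{(j,c-h)})_n\bigr\|.
$$
Then $f_{j,c,n}\le1$, and $\sum_nf_{j,c,n}^{r_j}\le C$ if $r_j<\infty$.

Let $l\in L$ and let $d$ be an offset. By \eqref{eq:z} and Lemma \ref{lem:code}(iii),
$$
\Lambda^{-l}\sum_{\gamma=(j,c)}\Lambda^{c/\theta_j}\varphi_{\bc(l,d)}(\gamma)\,z_\gamma=x^l+g^{l,d},
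$$
where $g^{l,d}$ depends only on $l$, $d$, $L$ and the points $x^{l'}$ with $l'>l$. Hence
$$
y^{l,d}=\Lambda^{-l}\sum_{\gamma=(j,c)}\Lambda^{c/\theta_j}\varphi_{\bc(l,d)}(\gamma)\,\nu_\gamma-Sg^{l,d}
$$
is determined by $L$, the points $\nu_\gamma$, and the points $x^{l'}$ with $l'>l$. By Lemma \ref{lem:code}(ii) and \eqref{eq:ampl},
$$
\|(Sx^l-y^{l,d})_n\|\lesssim R_1\max_{j=0,1}\frac{f_{j,c_j(l,d)+1,n}}{t_j(d)\,v_{j,n}}.
$$
For $d=d'(n,\mu)$ we get from \eqref{eq:offsets}, with a constant $R_2=R_2(\xi)$,
\begin{equation}\label{eq:err}
\|(Sx^l-y^{l,d})_n\|\le R_2\,\mu\max_{j=0,1}\mu^{-r/r_j}f_{j,c_j(l,d)+1,n}.
\end{equation}

Suppose first that $r=\infty$. We take $\delta=2^{1/\rho}R_2$. The separation of $\cP$ is witnessed by finitely many coordinates $n$, and in each of them
\eqref{eq:err} with $\mu=1$ determines $(Sx^l)_n$ up to $R_2$. Only one element of $\cP$ is compatible with this information. So $x^l$ is determined.

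Now let $r<\infty$. We say that $x\in\cP$ \emph{violates} the pair $(n,\mu)$ at level $l$ if
$$
\|(Sx-y^{l,d'(n,\mu)})_n\|>R_2\mu.
$$
For each pair $x\ne x'$ in $\cP$, we choose finitely many $n$ such that the numbers $\Delta_n=\|(Sx-Sx')_n\|$ are positive and satisfy $\sum\Delta_n^r>\delta^r$.
For each of these $n$, we choose $\mu\in2^\Z$ with $2^{1/\rho}R_2\mu<\Delta_n\le2^{1+1/\rho}R_2\mu$. At every level, $(n,\mu)$ is then violated by $x$ or by $x'$.
Let $\Omega$ be the finite set of all pairs $(n,\mu)$ obtained in this way, and let $\Phi_l(x)$ be the sum of $\mu^r$ over the pairs in $\Omega$ which $x$ violates at level $l$.
We have
$$
\Phi_l(x)+\Phi_l(x')>2\Theta,\qquad\text{where}\quad\Theta=\tfrac12\bigl(2^{-1-1/\rho}\delta/R_2\bigr)^r.
$$
Thus at most one element of $\cP$ satisfies $\Phi_l(x)\le\Theta$. We call $l\in L$ \emph{bad} if $\Phi_l(x^l)>\Theta$. If $l$ is not bad, then $x^l$ is determined.

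If $x^l$ violates $(n,\mu)$, then \eqref{eq:err} shows that $\mu^r<f_{j,c,n}^{r_j}$ for some $j$ with $r_j<\infty$ and for $c=c_j(l,d'(n,\mu))+1$.
By \eqref{eq:mult}, each quadruple $(j,c,n,\mu)$ arises from at most $C$ levels. Summing first over $\mu$, we obtain
$$
\sum_{l\in L}\Phi_l(x^l)\lesssim\sum_{j:\,r_j<\infty}\ \sum_{c}\sum_nf_{j,c,n}^{r_j}\lesssim M.
$$
If $\delta=\delta(\xi)$ is large enough, there are therefore at most $\xi M$ bad levels.

\emph{Step 5. (counting):} Going through the levels in decreasing order, we can reconstruct each tuple from Step 3 from the following data:
the set of rejected levels, the set of bad levels, the points $x^l$ at these levels, and the points $\nu_\gamma$.
There are at most $(e/\xi)^{\xi M}$ sets of at most $\xi M$ levels. Hence
$$
\tfrac12|\cP|^M\le(e/\xi)^{2\xi M}\,|\cP|^{2\xi M}\,2^{H_0(\theta_0M+D')}\,2^{H_1(\theta_1M+D')}.
$$
We take logarithms, divide by $M$ and let $M\to\infty$. This gives
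$$
(1-2\xi)\log|\cP|\le\theta_0H_0+\theta_1H_1+2\xi\log(e/\xi),
$$
and \eqref{eq:seq} follows if $\xi$ is small enough.
\end{proof}

\section{Real interpolation scales and Lorentz spaces}

Let $\bar X$ and $\bar Y$ be couples of $\rho$-Banach spaces. For $t>0$, we use the $\rho$-norms
$$
J(t,x)=\max(\|x\|_{X_0},t\|x\|_{X_1}),\qquad
K(t,y)=\inf_{y=y_0+y_1}\bigl(\|y_0\|_{Y_0}^\rho+t^\rho\|y_1\|_{Y_1}^\rho\bigr)^{1/\rho}.
$$
For $0<\beta<1$, the quasi-norm of $\bar Y_{\beta,r}$ is $\|(2^{-\beta n}K(2^n,y))_{n\in\Z}\|_r$.
By the equivalence theorem \cite[Sections 3.3 and 3.11]{BL}, the quasi-norm of $\bar X_{\alpha,q}$, $0<\alpha<1$, is equivalent to
the infimum of $\|(2^{-\alpha m}J(2^m,x_m))_{m\in\Z}\|_q$ over all representations $x=\sum_mx_m$ which converge in $X_0+X_1$.
To include the endpoints, we put
$$
\bar X_{0,\rho}=X_0,\qquad\bar X_{1,\rho}=X_1,\qquad\bar Y_{0,\infty}=Y_0,\qquad\bar Y_{1,\infty}=Y_1.
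$$

Let $\alpha_j,\beta_j\in[0,1]$ with $\alpha_0\ne\alpha_1$, and let $0<q_j,r_j\le\infty$. We require $q_j=\rho$ if $\alpha_j\in\{0,1\}$, and $r_j=\infty$ if $\beta_j\in\{0,1\}$.
Let $T$ be a linear map on $\bar X_{\alpha_0,q_0}+\bar X_{\alpha_1,q_1}$ with bounded restrictions
\begin{equation}\label{eq:Tj}
T_j:\bar X_{\alpha_j,q_j}\to\bar Y_{\beta_j,r_j},\qquad j=0,1.
\end{equation}
We associate to $T$ a map between sequence spaces. Let $E_m$ be $X_0\cap X_1$ equipped with $J(2^m,\cdot)$, let $F_n$ be $Y_0+Y_1$ equipped with $K(2^n,\cdot)$, and put
$$
(Sx)_n=T\Bigl(\sum_mx_m\Bigr),\qquad n\in\Z.
$$
We write $S[\alpha,q;\beta,r]$ for $S:\ell_q^0(2^{-\alpha m})\to\ell_r(2^{-\beta n})$.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item[(i)] $H(S[\alpha_j,q_j;\beta_j,r_j],C\varepsilon)\le H(T_j,\varepsilon)$ for $j=0,1$. We may take $C=1$ if $\alpha_j\in\{0,1\}$.
\item[(ii)] If $\alpha$ lies strictly between $\alpha_0$ and $\alpha_1$, $0<\beta<1$ and $0<q,r\le\infty$, then
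$$
P(T:\bar X_{\alpha,q}\to\bar Y_{\beta,r},C\varepsilon)\le P(S[\alpha,q;\beta,r],\varepsilon).
$$
\end{enumerate}
\end{lem}
\begin{proof}
The map $(x_m)\mapsto\sum x_m$ is bounded from $\ell^0_{q_j}(2^{-\alpha_jm})$ to $\bar X_{\alpha_j,q_j}$.
For $\alpha_j\in\{0,1\}$ this is the $\rho$-triangle inequality, and the norm is at most one.
The map $y\mapsto(y)_{n\in\Z}$ has norm at most one from $\bar Y_{\beta_j,r_j}$ to $\ell_{r_j}(2^{-\beta_jn})$. This proves (i).

For (ii), let $x$ be in the unit ball of $\bar X_{\alpha,q}$, and write $x=\sum x_m$ with $\|(2^{-\alpha m}J(2^m,x_m))\|_q\le C$.
The quasi-norm of $x_m$ in $\bar X_{\alpha_j,q_j}$ is at most $C2^{(\alpha-\alpha_j)m}$. So the series converges in $\bar X_{\alpha_0,q_0}+\bar X_{\alpha_1,q_1}$,
and the images of its partial sums converge to $Tx$ in $Y_0+Y_1$.
The quasi-norm of $\bar Y_{\beta,r}$ is lower semicontinuous with respect to this convergence.
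Hence, if finitely many points $Tx$ have mutual distances greater than $C\varepsilon$, the same holds for the images of sufficiently long partial sums.
These are values of $S$ on a ball of radius $C$.
\end{proof}

\begin{thm}\label{thm:scale}
Let $T$ be as in \eqref{eq:Tj}, where $q_0$ and $q_1$ are both finite or both infinite. Let $0<\theta<1$, define $q$ and $r$ by \eqref{eq:qr}, and put
$\alpha=(1-\theta)\alpha_0+\theta\alpha_1$ and $\beta=(1-\theta)\beta_0+\theta\beta_1$. If $0<\beta<1$, then
\begin{equation}\label{eq:scale}
e_{k_0+k_1-1}(T:\bar X_{\alpha,q}\to\bar Y_{\beta,r})\le C\,e_{k_0}(T_0)^{1-\theta}e_{k_1}(T_1)^\theta
\end{equation}
for all $k_0,k_1\in\N$. In particular, every operator with bounded restrictions $T_j:X_j\to Y_j$ satisfies
\begin{equation}\label{eq:weak}
e_{k_0+k_1-1}(T:\bar X_{\theta,\rho}\to\bar Y_{\theta,\infty})\le C\,e_{k_0}(T_0)^{1-\theta}e_{k_1}(T_1)^\theta.
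\end{equation}
\end{thm}
\begin{proof}
Choose $\eta>0$ with $(1+\eta)\max(\theta,1-\theta)+\eta\le1$, and let $\varepsilon_j>e_{k_j}(T_j)$. Then $H(T_j,\varepsilon_j)\le k_j-1$.
By Lemma \ref{lem:transfer} and Theorem \ref{thm:seq},
$$
P(T:\bar X_{\alpha,q}\to\bar Y_{\beta,r},C\varepsilon_0^{1-\theta}\varepsilon_1^\theta)\le(1-\eta)(k_0+k_1-2)+\eta.
$$
If $k_0+k_1\ge3$, the right-hand side is at most $k_0+k_1-2$. If $k_0=k_1=1$, it is smaller than one, and so the left-hand side vanishes.
This proves \eqref{eq:scale}. The choice $\alpha_j=\beta_j=j$ gives \eqref{eq:weak}.
\end{proof}

\begin{cor}\label{cor:lorentz}
Let $0<p_0,p_1,s_0,s_1<\infty$ with $p_0\ne p_1$, and let $\theta,q_j,r_j,q,r$ be as in Theorem \ref{thm:seq}. Put
$1/p=(1-\theta)/p_0+\theta/p_1$ and $1/s=(1-\theta)/s_0+\theta/s_1$. Then \eqref{eq:intro2} holds for every linear operator $T$ which maps $L_{p_j,q_j}$ boundedly into $L_{s_j,r_j}$ for $j=0,1$.
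The constant does not depend on the two underlying $\sigma$-finite measure spaces. In particular, for the spaces $\ell^n_{p,q}$ it does not depend on $n$.
\end{cor}
\begin{proof}
Choose $\rho<\min(1,p_0,p_1,s_0,s_1)$. By \cite[Theorems 5.2.1 and 5.3.1]{BL}, we have $L_{p,q}=(L_\rho,L_\infty)_{1-\rho/p,q}$
for all $\rho<p<\infty$ and $0<q\le\infty$. So Theorem \ref{thm:scale} applies.
\end{proof}

\section{Arbitrary couples}

In this section, $T$ has bounded restrictions $T_j:X_j\to Y_j$, and $0<\theta<1$ is fixed. We pass from \eqref{eq:weak} to other second indices.
The loss in this passage depends on the number of scales at which $T$ is large, and we show that this number is controlled by the entropy numbers of $T_0$ and $T_1$.

We multiply the quasi-norms of $E_m$ and $F_n$ by $2^{-\theta m}$ and $2^{-\theta n}$, and regard $S$ as a matrix with the entries $S_{nm}=T:E_m\to F_n$.
For any matrix $Z$ of this kind, we put
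$$
Z^{[t]}=(2^{t(n-m)}Z_{nm})_{n,m},\qquad H_{q,r}(Z,\varepsilon)=H(Z:\ell_q^0\to\ell_r,\varepsilon).
$$
Note that $Z^{[t]}:\ell^0_q\to\ell_r$ is isometrically equivalent to $Z:\ell_q^0(2^{tm})\to\ell_r(2^{tn})$.
The matrices $S^0=S^{[\theta]}$ and $S^1=S^{[\theta-1]}$ represent the endpoints, and Lemma \ref{lem:transfer}(i) reads
\begin{equation}\label{eq:endpoints}
H_{\rho,\infty}(S^j,\varepsilon)\le H(T_j,\varepsilon).
\end{equation}
If $\tau>0$ and $q\ge\rho$, then Young's inequality in $\ell_{q/\rho}$ shows that
\begin{equation}\label{eq:young}
\|Z_{nm}\|\le2^{-\tau|n-m|}\ \text{ for all }n,m\quad\implies\quad\|Z:\ell^0_q\to\ell_q\|\le C_\tau.
\end{equation}

\subsection{The number of active scales}

For $A\subset\Z$, we denote by $S_A$ the matrix which agrees with $S$ on $A\times A$ and vanishes elsewhere.

\begin{lem}\label{lem:active}
Let $1\le s_j\le k_j$ be integers with $H_{\rho,\infty}(S^j,s_j^{-1/\rho})\le k_j$ for $j=0,1$. Then there is a set $A\subset\Z$ such that
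$$
|A|\lesssim k_02^{k_0/s_0}+k_12^{k_1/s_1}\qquad\text{and}\qquad\|S-S_A:\ell_q^0\to\ell_q\|\le C\quad\text{for all }q\ge\rho.
$$
\end{lem}
\begin{proof}
Put $\tau=\frac12\min(\theta,1-\theta)$ and define $\Gamma$ by $(\Gamma/2)^\rho=5$. We say that $(n,m)$ has type $0$ if $n\ge m$, and type $1$ if $n<m$.
If $(n,m)$ has type $j$, then $\|S^j_{nm}\|\ge2^{2\tau|n-m|}\|S_{nm}\|$, and we define its \emph{height} as
$$
L(n,m)=\bigl\lfloor\log(\|S^j_{nm}\|/\Gamma)\bigr\rfloor.
$$
We call $(n,m)$ \emph{active} if $L(n,m)\ge\tau|n-m|$. All other pairs satisfy
\begin{equation}\label{eq:inactive}
\|S_{nm}\|\le2\Gamma\,2^{-\tau|n-m|}.
\end{equation}
Let $A$ consist of all row and column indices of active pairs. The norm estimate follows from \eqref{eq:young}, and it remains to bound $|A|$.
It is enough to consider the active pairs in a large finite square $[-N,N]^2$, and to obtain a bound independent of $N$.

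\emph{Step 1. (selection):} Fix $b\ge2/\tau$ with $4^\rho\sum_{t>b}2^{-\tau\rho t/2}\le1/2$.
Choose an active pair $(n_1,m_1)$ of maximal height $L_1$, and discard all active pairs $(n,m)$ with $|m-m_1|\le b(L_1+1)$.
Repeat this with the remaining active pairs until none is left. The selected pairs $(n_i,m_i)$ have non-increasing heights $L_i\ge0$, and
$$
|m_i-m_{i'}|>b\,(1+\max(L_i,L_{i'}))\qquad\text{for }i\ne i'.
$$
A pair $(n,m)$ discarded in the $i$-th round has height at most $L_i$, and so $|n-m|\le L_i/\tau$. Hence
\begin{equation}\label{eq:Asum}
|A|\lesssim\sum_i(L_i+1).
\end{equation}
If $i\ne i'$, then $|n_i-m_i|<\frac12|m_i-m_{i'}|$. Therefore $n_i$ and $m_i$ lie on the same side of $m_{i'}$, and
$|n_i-m_{i'}|>\frac12|m_i-m_{i'}|>L_{i'}/\tau$. Every active pair in the column $m_{i'}$ has height at most $L_{i'}$. So $(n_i,m_{i'})$ is not active, and \eqref{eq:inactive} gives
\begin{equation}\label{eq:offdiag}
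\|S_{n_im_{i'}}\|\le2\Gamma\,2^{-\tau|m_i-m_{i'}|/2}.
\end{equation}

\emph{Step 2. (a separated set):} Let $I$ be the set of those $i$ for which $(n_i,m_i)$ has type $0$.
For $i\in I$ choose a unit vector $x_i\in E_{m_i}$ with $\|S^0_{n_im_i}x_i\|\ge\frac12\Gamma2^{L_i}$.
Consider the sequences whose entry at $m_i$ is $s_0^{-1/\rho}a_i2^{-L_i}x_i$ for $i\in I$, and whose other entries vanish.
Here $a_i\in\{0,1,\dots,2^{L_i}\}$, and at most $s_0$ of the $a_i$ are non-zero. These sequences belong to the unit ball of $\ell_\rho^0$.

Take two of them, $x\ne x'$, and let $m_i$ be the smallest index at which they differ.
If $m_{i'}>m_i$, then $n_i<m_{i'}$, and thus $\|S^0_{n_im_{i'}}\|\le\|S_{n_im_{i'}}\|$. By \eqref{eq:offdiag},
$$
s_0\,\|(S^0(x-x'))_{n_i}\|^\rho\ge(\Gamma/2)^\rho-(2\Gamma)^\rho\sum_{t>b}2^{-\tau\rho t/2}\ge\frac52.
$$
So $S^0x$ and $S^0x'$ cannot lie in one ball of radius $s_0^{-1/\rho}$, and there are at most $2^{k_0}$ such sequences. This has two consequences.
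First, if $|I|\ge s_0$, then $(|I|/s_0)^{s_0}\le\binom{|I|}{s_0}\le2^{k_0}$. In any case, $|I|\le s_02^{k_0/s_0}$.
Second, the sum of $L_i$ over any $s_0$ or fewer elements of $I$ is at most $k_0$.
Splitting $I$ into at most $2\cdot2^{k_0/s_0}$ such sets, we arrive at
$$
\sum_{i\in I}(L_i+1)\le3k_02^{k_0/s_0}.
$$
For the pairs of type $1$ we argue in the same way, with $S^1$ and the largest index at which $x$ and $x'$ differ. The lemma now follows from \eqref{eq:Asum}.
\end{proof}

\subsection{The general inequality}

\begin{thm}\label{thm:main}
Let $\bar X$ and $\bar Y$ be couples of $\rho$-Banach spaces, $0<\theta<1$ and $\rho\le q\le r\le\infty$.
There is an integer $C$, depending only on $\rho,\theta,q$ and $r$, such that every operator with bounded restrictions $T_j:X_j\to Y_j$ satisfies
\begin{equation}\label{eq:main}
e_{CN}(T:\bar X_{\theta,q}\to\bar Y_{\theta,r})\le C\Bigl(1+\frac k{\log(2N/k)}\Bigr)^{\frac1\rho-\frac1q+\frac1r}e_k(T_0)^{1-\theta}e_k(T_1)^\theta
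\end{equation}
for all integers $1\le k\le N$. Furthermore,
\begin{equation}\label{eq:oneside}
e_{Ck}(T:\bar X_{\theta,q}\to\bar Y_{\theta,q})\le C\bigl(k^{1/\rho}e_k(T_0)\bigr)^{1-\theta}\|T_1\|^\theta.
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1. (normalization):} Put $s=\min(k,\lceil2k/\log(2N/k)\rceil)$. Then
$$
s\lesssim1+\frac k{\log(2N/k)}\qquad\text{and}\qquad k\,4^{k/s}\le4N.
$$
If we multiply the quasi-norms of $Y_0$ and $Y_1$ by $a_0$ and $a_1$, then the quasi-norm of $\bar Y_{\theta,r}$ is multiplied by $a_0^{1-\theta}a_1^\theta$, up to a factor 2.
In view of \eqref{eq:endpoints} and Lemma \ref{lem:transfer}(ii), it is therefore enough for \eqref{eq:main} to assume that
\begin{equation}\label{eq:norm}
H_{\rho,\infty}(S^j,s^{-1/\rho})\le k,\qquad j=0,1,
\end{equation}
and to show that
\begin{equation}\label{eq:goal}
H_{q,r}(S,Cs^{1/r-1/q})\le CN.
\end{equation}
By \eqref{eq:norm} and Theorem \ref{thm:seq},
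\begin{equation}\label{eq:middle}
H_{\rho,\infty}(S,Cs^{-1/\rho})\le2k.
\end{equation}

\emph{Step 2. (the case $q=r$):} Let $A$ be the set from Lemma \ref{lem:active}, so that $|A|\lesssim k2^{k/s}$. It suffices to prove \eqref{eq:goal} for $S_A$.
We list $A$ in increasing order and cut it into consecutive blocks $A_1,\dots,A_R$ with at most $s$ elements each, where $R\lesssim(k/s)2^{k/s}\le4^{k/s}$.

Let $B_g$ be the set of all $x$ supported in $A_g$ with $\|x\|_q\le1$. Such $x$ satisfy $\|x\|_\rho\le s^{1/\rho-1/q}$. If $m^+=\max A_g$ and $m^-=\min A_g$, then
$$
(Sx)_n=2^{-\theta(n-m^+)}(S^0x^+)_n=2^{-(1-\theta)(m^--n)}(S^1x^-)_n,
$$
where $x^+_m=2^{-\theta(m^+-m)}x_m$ and $x^-_m=2^{-(1-\theta)(m-m^-)}x_m$. Note that $\|x^\pm\|_\rho\le\|x\|_\rho$.
We apply \eqref{eq:middle} to $x$ and \eqref{eq:norm} to $x^+$ and $x^-$, and intersect the three resulting partitions of $B_g$.
This splits $B_g$ into at most $2^{4k}$ cells, such that any $x,x'$ in the same cell satisfy
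$$
\|(S(x-x'))_n\|\lesssim s^{-1/q}\,2^{-\tau|g-g'|}\qquad\text{for}\ n\in A_{g'},
$$
with $\tau=\min(\theta,1-\theta)$. The restriction of $S(x-x')$ to $A_{g'}$ thus has $\ell_q$-quasi-norm at most $C2^{-\tau|g-g'|}$.

Now let $\|x\|_q\le1$, and denote by $x^g$ the restriction of $x$ to $A_g$. If $q=\infty$, put $\lambda_g=1$.
Otherwise, let $\lambda_g^q$ be the least positive multiple of $1/R$ with $\lambda_g\ge\|x^g\|_q$.
Then $\|\lambda\|_q\le2^{1/q}$, and there are at most $\binom{2R}R\le4^R$ possible vectors $\lambda$.
Suppose that $x$ and $\tilde x$ have the same $\lambda$, and that $x^g/\lambda_g$ and $\tilde x^g/\lambda_g$ lie in the same cell of $B_g$ for every $g$.
Then Young's inequality in $\ell_{q/\rho}$ gives $\|S_A(x-\tilde x)\|_q\lesssim\|\lambda\|_q\le C$. Consequently,
\begin{equation}\label{eq:qq}
H_{q,q}(S,C)\le R(4k+2)\lesssim N.
\end{equation}

\emph{Step 3. (the case $q<r$):} Let $\|x\|_q\le1$, and write $x=x'+x''$, where $x'$ consists of the $s$ largest entries of $x$.
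Then $\|x'\|_\rho\le s^{1/\rho-1/q}$ and $\|x''\|_\infty\le s^{-1/q}$. We apply \eqref{eq:middle} to $x'$, and \eqref{eq:qq} with the exponent $\infty$ to $x''$.
This gives $H_{q,\infty}(S,Cs^{-1/q})\lesssim N$. We intersect the corresponding covering with the one from \eqref{eq:qq}, and use
$\|y\|_r\le\|y\|_q^{q/r}\|y\|_\infty^{1-q/r}$. This proves \eqref{eq:goal}, and hence \eqref{eq:main}.

\emph{Step 4. (proof of \eqref{eq:oneside}):} Rescaling as in Step 1, we may assume that $H_{\rho,\infty}(S^0,k^{-1/\rho})\le k$ and $\|S^1:\ell_\rho^0\to\ell_\infty\|\le1$.
We have to show that $H_{q,q}(S,C)\lesssim k$. Lemma \ref{lem:active}, with $s_0=k_0=k$ and $s_1=k_1=1$, gives a set $A$ with $|A|\lesssim k$. By H\"older's inequality on $A$, we have
$H_{q,q}(S_A^{[\theta]},C)\le k$.

Let $Z$ be the part of $S_A$ with $n\ge m$. All the entries of $S^1=S^{[\theta-1]}$ have norm at most one. By \eqref{eq:young}, the three matrices
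$$
S_A-Z,\qquad(S_A-Z)^{[\theta]},\qquad Z^{[\theta-2]}
$$
therefore have norm at most $C$ on $\ell_q$. It follows that $H_{q,q}(Z^{[\theta]},C)\le k$ and $H_{q,q}(Z^{[\theta-2]},C)=0$.
Since $(1-\frac\theta2)\theta+\frac\theta2(\theta-2)=0$, Theorem \ref{thm:seq} with the parameter $\theta/2$ gives $H_{q,q}(Z,C)\le2k$.
As $S-Z$ has norm at most $C$ on $\ell_q$, the proof is complete.
\end{proof}

\begin{cor}\label{cor:rates}
Let $\rho\le q\le\infty$ and $\kappa_0,\kappa_1\ge0$. Suppose that $e_k(T_j)\le k^{-\kappa_j}$ for all $k\in\N$ and $j=0,1$. Then
$$
e_k(T:\bar X_{\theta,q}\to\bar Y_{\theta,q})\lesssim
\begin{cases}
k^{-(1-\theta)(\kappa_0-1/\rho)_+-\theta(\kappa_1-1/\rho)_+},&\max(\kappa_0,\kappa_1)>1/\rho,\\
(\log2k)^{-(1-\theta)\kappa_0-\theta\kappa_1},&\max(\kappa_0,\kappa_1)\le1/\rho,
\end{cases}
$$
where the constant may depend also on $\kappa_0$ and $\kappa_1$.
\end{cor}
\begin{proof}
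Since $\|T_j\|\lesssim e_1(T_j)\le1$, only large indices matter. If both $\kappa_j$ exceed $1/\rho$, we use \eqref{eq:main} with $N=k$.
If exactly one does, we use \eqref{eq:oneside}, exchanging the endpoints if necessary. If neither does, we use \eqref{eq:main} with $k=\lceil\log N\rceil$.
\end{proof}

\section{Optimality}

The results above are attained on weighted identities between finite-dimensional spaces. We take real scalars and use the estimates of Sch\"utt \cite{Sch},
whose quasi-Banach version can be found in \cite{ET,KV}:
\begin{align}
e_k(id:\ell_\rho^d\to\ell_\infty^d)&\approx\min\Bigl(1,\frac{\log(2d/k)}k\Bigr)^{1/\rho},&&1\le k\le d,\label{eq:schuett1}\\
e_k(id:\ell_q^d\to\ell_r^d)&\approx2^{-k/d}\,d^{1/r-1/q},&&k\ge d,\quad0<q,r\le\infty.\label{eq:schuett2}
\end{align}

\begin{thm}\label{thm:opt}
Let $0<\theta<1$ and $\rho\le q\le r\le\infty$.
\begin{enumerate}
\item[(i)] Let $a\in\N$ and $1\le k\le N$, and suppose that $q=r$ or $N=k$. There are couples of $\rho$-Banach spaces and a non-zero operator $T$ with
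$$
e_{aN}(T:\bar X_{\theta,q}\to\bar Y_{\theta,r})\gtrsim\Bigl(1+\frac k{\log(2N/k)}\Bigr)^{\frac1\rho-\frac1q+\frac1r}e_k(T_0)^{1-\theta}e_k(T_1)^\theta,
$$
where the constant may depend on $a$, but not on $k$ and $N$. The inequality \eqref{eq:oneside} is sharp in the same sense.
In particular, among the pairs $\rho\le q\le r\le\infty$, the estimate \eqref{eq:weak} holds for all couples only for $(q,r)=(\rho,\infty)$.
\item[(ii)] Neither of the two exponents in Corollary \ref{cor:rates} can be improved.
\end{enumerate}
\end{thm}
\begin{proof}
For $j=0,1$, let $X_j$ and $Y_j$ be $\R^d$ equipped with $\|(2^{jm}x_m)_m\|_\rho$ and $\|(2^{jm}x_m)_m\|_\infty$, respectively, and let $T$ be the identity.
By \cite[Theorem 5.6.1]{BL}, the quasi-norms of both $\bar X_{\theta,q}$ and $\bar Y_{\theta,q}$ are equivalent to $\|(2^{\theta m}x_m)_m\|_q$, uniformly in $d$. Thus
$$
e_k(T_j)=e_k(id:\ell_\rho^d\to\ell_\infty^d),\qquad\|T_j\|=1,\qquad e_d(T:\bar X_{\theta,q}\to\bar Y_{\theta,r})\approx d^{1/r-1/q}.
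$$
With $d=aN$, (i) follows from \eqref{eq:schuett1}.

For (ii), we multiply the norm of $Y_j$ by
$$
a_j=\begin{cases}c\,d^{-(\kappa_j-1/\rho)},&\kappa_j>1/\rho,\\ c\,(\log2d)^{-\kappa_j},&\kappa_j\le1/\rho.\end{cases}
$$
If $c>0$ is small enough, independently of $d$, then \eqref{eq:schuett1} and \eqref{eq:schuett2} give $e_k(T_j)\le k^{-\kappa_j}$ for all $k$. On the other hand,
$$
e_d(T:\bar X_{\theta,q}\to\bar Y_{\theta,q})\approx a_0^{1-\theta}a_1^\theta.
$$
This is the bound of Corollary \ref{cor:rates} at $k=d$, apart from a logarithmic factor when exactly one of $\kappa_0,\kappa_1$ exceeds $1/\rho$.
\end{proof}

\begin{rem}
The second indices in Theorem \ref{thm:scale} are optimal too. Let both couples be $(\ell_\infty^d,\ell_\infty^d(2^m))$, let $0<\alpha_j=\beta_j<1$, and let $T$ be the identity.
By \eqref{eq:schuett2} with $k_0=k_1=d$, the inequality \eqref{eq:scale} can hold with $(q',r')$ in place of $(q,r)$ only if $1/q'-1/r'\ge1/q-1/r$.
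So for the given domain the target cannot be made smaller within the scale, and for the given target the domain cannot be made larger.
We do not know whether this condition on $(q',r')$ is also sufficient. We also leave open the case of Theorem \ref{thm:scale} in which exactly one of $q_0,q_1$ is infinite.
\end{rem}

\end{document}
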